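# Tracy–Widom and Gumbel limits for the spectral norm of the frequency-smoothed estimated spectral coherence matrix of high-dimensional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat C(\nu)$ be the smoothed periodogram estimate of the spectral coherence matrix of $M$ independent linear processes observed at $N$ instants. The dimension and the smoothing span are both of order $N^\alpha$, with $\alpha\in(0,1)$ arbitrary. It is proved that $\|\hat C(\nu)-I\|$ has Tracy–Widom fluctuations at each frequency, and that its recentred supremum over a whole frequency band has a Gumbel limit with explicit constants. The series may be real or complex and may have different spectral densities, and their innovations need only four moments. The Marchenko–Pastur edge is a valid centring for $\alpha<3/4$, and in general is not for $\alpha>3/4$. The correct centring is identified for every $\alpha$ and, when all moments are bounded, estimated from the data. This gives a largest-root test of independence with asymptotically exact level.

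## 1 Introduction

### 1.1 The addressed problem and the results

Let $y_1,\dots,y_N$ be observations of a centred $M$-variate time series. Given an even integer $B$, put $n=B+1$ and $\xi_y(\nu)=N^{-1/2}\sum_{t=1}^Ny_te^{-2i\pi(t-1)\nu}$, and define
$$\hat S(\nu)=\frac1n\sum_{|b|\le B/2}\xi_y\Big(\nu+\frac bN\Big)\xi_y\Big(\nu+\frac bN\Big)^*,\qquad \hat C(\nu)=\mathrm{dg}(\hat S(\nu))^{-1/2}\,\hat S(\nu)\,\mathrm{dg}(\hat S(\nu))^{-1/2},$$
where $\mathrm{dg}$ denotes the diagonal part. We work under the hypothesis $\mathcal H_0$ that the components of $y$ are independent, with spectral densities $s_1,\dots,s_M$. The regime is $M\asymp N^\alpha$ and $c_N=M/n\to c_\infty\in(0,1)$. Frequencies range over a fixed band $\mathcal I$. Set
$$\rho=\frac nN,\qquad\lambda_\pm=(1\pm\sqrt{c_N})^2,\qquad \sigma_N=\frac{(1+\sqrt{c_N})^{4/3}}{c_N^{1/6}n^{2/3}},\qquad \ell_N=\frac{n^2\sigma_N^2}{\lambda_+}.$$

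The centring is the value of a convex program. For an $M\times n$ matrix $\Pi$ with positive entries, let
$$e(\Pi)=\inf_{x>0,\ \tilde x>0}\max\Big\{\max_m\Big(\frac1{x_m}+\sum_b\Pi_{mb}\tilde x_b\Big),\ \max_b\Big(\frac1{\tilde x_b}+\sum_m\Pi_{mb}x_m\Big)\Big\}.\tag{1.1}$$
Then define
$$\Pi_{mb}(\nu)=\frac{s_m(\nu+b/N)}{\sum_{|b'|\le B/2}s_m(\nu+b'/N)},\qquad E_N(\nu)=e(\Pi(\nu))^2,\qquad \chi_N(\nu)=\frac{1+\|\hat C(\nu)-I\|-E_N(\nu)}{\sigma_N}.$$
The estimate $\hat E_N(\nu)$ is obtained by replacing $s_m$ with $\max(\hat s_m,1/N)$. Here $\hat s_m(\nu)=\sum_{|l|\le N^{1/4}}\hat r_{m,l}e^{-2i\pi l\nu}$, and the $\hat r_{m,l}$ are the sample autocovariances with divisor $N$. Finally, let $b_N\asymp(\log N)^{2/3}$ be the solution of
$$\frac{|\mathcal I|\,N}{4\pi\ell_N\sqrt{b_N}}\exp\Big(-\frac43b_N^{3/2}\Big)=1 .$$

**Theorem 1.1.** *Let Assumptions 1.1–1.3 below hold.*

*(i) For any sequence $\nu_N\in\mathcal I$, $\chi_N(\nu_N)$ converges in distribution to the GUE Tracy–Widom law.*

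*(ii) For every $w\in\mathbb R$,*
$$\mathbb P\Big[2\sqrt{b_N}\Big(\sup_{\nu\in\mathcal I}\chi_N(\nu)-b_N\Big)\le w\Big]\longrightarrow\exp(-e^{-w}).$$

*(iii) Both statements hold with the largest eigenvalue $\lambda_1(\hat C(\nu))$ in place of $1+\|\hat C(\nu)-I\|$. If every moment of the innovations is uniformly bounded, they also hold with $\hat E_N$ in place of $E_N$.*

**Proposition 1.2.** *Let $r_N(\nu)=\big(\frac1M\sum_ms_m'(\nu)/s_m(\nu)\big)^2$ and $v_N=\frac1n\sum_b(b/N)^2$. Uniformly in $\nu$,*
$$E_N(\nu)=\lambda_+\big(1+\sqrt{c_N}\,r_N(\nu)\,v_N\big)+O(\rho^4).$$

Thus $E_N$ can be replaced by $\lambda_+$ if $\alpha<3/4$, and by this two-term expression if $\alpha<6/7$. If $\alpha>3/4$ and $\liminf_N\sup_{\mathcal I}r_N>0$, a test centred at $\lambda_+$ rejects a true $\mathcal H_0$ with probability tending to one.

### 1.2 Motivation

Loubaton and Rosuel [17] start from the idea of testing $\mathcal H_0$ by comparing $\sup_\nu\|\hat C(\nu)-I\|$ with a threshold. This quantity does not tend to zero when $M\asymp B$. They study linear spectral statistics instead, and note that a limit distribution is needed to obtain a well-defined test.

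There is a good reason to return to the spectral norm. A few common sources do not change the limit of a linear spectral statistic, but they can be detected by the largest eigenvalue [25]. If their frequencies are unknown, the whole band has to be scanned. Theorem 1.1 provides the threshold for this scan. Under the conditions of (iii), the test that rejects when
$$\sup_{\nu\in\mathcal I}\big(1+\|\hat C(\nu)-I\|-\hat E_N(\nu)\big)>\sigma_N\Big(b_N-\frac{\log(-\log(1-a))}{2\sqrt{b_N}}\Big)$$
has asymptotic level $a$. Rates of convergence, finite-sample accuracy and local power are not studied here.

### 1.3 On the literature

For complex Gaussian series and $\alpha>1/2$, [17] bounds the error of linear spectral statistics uniformly in $\nu$, and confines the spectrum of $\hat C(\nu)$ to any fixed neighbourhood of $[\lambda_-,\lambda_+]$. The quantities $r_N$ and $v_N$, and the use of lag window estimates to correct the centring, come from that paper. In the same regime, [19] proves central limit theorems for linear spectral statistics when $\alpha<4/5$, and [18] obtains a Gumbel law for the largest off-diagonal *entry* on a frequency grid. The first-order behaviour of the largest eigenvalue is given in [25].

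The closest result to part (i) is due to Onatski [21]. He obtains Tracy–Widom asymptotics for the smoothed periodogram at one prescribed frequency. He allows cross-sectional correlation, but in the Gaussian case requires a span $o(N^{3/8})$. The Tracy–Widom law is also known for Wishart matrices [14, 15], for correlation matrices of i.i.d. data [6, 24], and for Gram matrices with a variance profile [12].

Part (ii) is a high-dimensional analogue of the theorem of Woodroofe and Van Ness [28] on the maximal deviation of a spectral estimate. For maxima of many correlated Tracy–Widom variables, first-order laws are known for minor processes [22, 5] and Airy processes [7]. Chen and Pu [8] recently proved a Gumbel law for the Airy$_1$ process. I know of no earlier limit distribution for the supremum over frequencies of an extreme eigenvalue when $M\asymp B$, even for Gaussian white noise.

### 1.4 General approach

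Three comparisons, each made at all frequencies simultaneously, reduce the problem to Wishart matrices built on a sliding window.

- The variance profile $\Pi(\nu)$ is removed by interpolation while the edge is followed, in the spirit of Lee and Schnelli [16]. Terms that couple two windows cancel up to a relative error equal to the fraction of columns the windows do not share. The same fraction is the spectral gap of the equation these terms satisfy, so the two effects compensate.
- Leakage, off-grid frequencies and the normalisation by $\mathrm{dg}(\hat S)$ are shown to move $\lambda_1$ by $o(\sigma_N)$ pathwise. The tool is concentration of the singular vectors given the singular values. It rests on a curvature argument familiar from unitary matrix models [10].
- Non-Gaussian innovations are handled by Lindeberg's method, with the necessary a priori bounds built into the test function as in Tao and Vu [26]. A sign symmetry removes any condition on third moments.

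The sliding Wishart sequence is then treated by Pickands' double sum method [23]. Near a high exceedance it is shown to be Brownian. Distant exceedances are controlled through the polynomial eigenfunctions of a resampling operator, a device used for Gibbs samplers in [11].

### 1.5 Assumptions and general notations

**Assumption 1.1.** $y_{m,t}=\sum_{u\in\mathbb Z}h_{m,u}\epsilon_{m,t-u}$, where the $\epsilon_{m,t}$ are independent and centred, $\mathbb E|\epsilon_{m,t}|^2=1$ and $\mathbb E|\epsilon_{m,t}|^4\le C$. The band $\mathcal I$ is a closed interval of positive length, and one of the following holds.

- *Complex case:* $\mathbb E\epsilon_{m,t}^2=0$ and $\mathcal I\subset[0,1]$.
- *Real case:* $h$ and $\epsilon$ are real and $\mathcal I\subset(0,1/2)$.

**Assumption 1.2.** Uniformly in $m$, $|h_{m,u}|\le C(1+|u|)^{-3}$ and $s_m\ge1/C$, and the autocovariances satisfy $\sum_u(1+|u|)^3|r_{m,u}|\le C$.

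**Assumption 1.3.** $M\asymp N^\alpha$ for some $\alpha\in(0,1)$, and $c_N\to c_\infty\in(0,1)$.

The Gaussian series of [17] satisfy these assumptions: take for $h_{m,u}$ the Fourier coefficients of $\sqrt{s_m}$.

**Notations.** The positive constants $c,C$ may change from line to line. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The Hadamard product is $\odot$, and the $\mathbf e_m$ are the canonical basis vectors. Products, quotients and powers of vectors are taken entrywise. Eigenvalues are listed in decreasing order.

### 1.6 Overview of the paper

Section 2 collects the tools. The three comparisons occupy Sections 3, 4 and 5. Section 6 treats the sliding Wishart sequence, and Section 7 completes the proofs. Three lemmas are proved in the Appendix.

## 2 Useful technical tools

### 2.1 Stochastic domination

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$; the complement is then *negligible*. We write $\Phi\prec\Phi'$ if $|\Phi|\le N^\varepsilon\Phi'$ w.o.p. for every $\varepsilon>0$, uniformly in all indices. When the moments of $\Phi$ are bounded by powers of $N$, a deterministic bound $\Phi\prec N^{-C}$ passes to moments and conditional expectations.

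We write $\chi\approx\chi'$ if there is $\varepsilon>0$ such that
$$\mathbb P[\chi\le y]\le\mathbb P[\chi'\le y+n^{-\varepsilon}]+o(1)$$
uniformly over $|y|\le C\log n$ for each $C$, and the same holds with $\chi$ and $\chi'$ exchanged. This relation is transitive and preserves the limits in Theorem 1.1.

### 2.2 Gaussian matrices with a nearly flat variance profile

A profile $\Pi$ is *admissible* if its rows sum to one and
$$|n\Pi_{mj}-1|\le C\rho,\qquad n|\Pi_{m,j+1}-\Pi_{mj}|\le C\rho/n.$$
The profiles $\Pi(\nu)$ are admissible. The *flat* profile is $\Pi\equiv1/n$. When $\Pi$ acts on vectors indexed by all $M+n$ rows and columns, or carries indices $a,b$ from that set, it stands for $\begin{pmatrix}0&\Pi\\ \Pi^T&0\end{pmatrix}$. For $\operatorname{Im}z>0$, let $x(z)$ be the unique solution of $1/x+\Pi x=z$ with $\operatorname{Im}x<0$ (see [2]).

**Lemma 2.1.** *There is $\delta_0>0$ such that, on the complex ball $\max|n\Pi_{mj}-1|\le\delta_0$, there are analytic functions $e,x,f$ of $\Pi$, uniformly bounded in supremum norm, with the following properties.*

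*At the flat profile $e=1+\sqrt{c_N}$, while $(x_a,f_a)=(c_N^{-1/2},c_N^{-1})$ on rows and $(1,1)$ on columns.*

*For real $\Pi$, $e$ equals (1.1) and $x_a,f_a\asymp1$. With $\mathcal L=\mathrm{diag}(x^{-2})-\Pi$,*
$$1/x+\Pi x=e,\qquad\mathcal Lf=0,\qquad\min_{\gamma\in\mathbb C}\|v-\gamma f\|_\infty\le C\|\mathcal Lv\|_\infty\quad\text{for all }v.\tag{2.1}$$
*If $|z-e|\le\delta_0$, then $\|x(z)-x\|_\infty\le C|z-e|^{1/2}$ and $-\operatorname{Im}x_a(z)\asymp\operatorname{Im}\sqrt{z-e}$.*

*Proof.* See Appendix A.1. ∎

Differentiating (2.1) along a path of profiles gives
$$\mathcal L\dot x=\dot\Pi x-\dot e,\qquad \dot e=f^T\dot\Pi x\Big/\sum_af_a.\tag{2.2}$$

Let $\Pi$ be admissible and $X_{mj}=\sqrt{\Pi_{mj}}\,\xi_{mj}$, with $\xi_{mj}$ i.i.d. $\mathcal N_{\mathbb C}(0,1)$. Denote the singular values of $X$ by $d_1\ge\dots\ge d_M$ and its singular vectors by $u_a,v_a$. Put
$$H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad G=(z-H)^{-1}.$$
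Alt's local law [2], applied to $X$ and to $X^*$, states that
$$G_{aa}-x_a(z)\prec\frac{|z-e|^{1/4}}{\sqrt{n\operatorname{Im}z}}+\frac1{n\operatorname{Im}z}\qquad(|z-e|\le\delta_0,\ \operatorname{Im}z\ge n^{-5/6}),\tag{2.3}$$
after decreasing $\delta_0$ if necessary. This uses that $e$ is followed by a gap of order one, which Lemma 2.1 ensures. The only hypothesis of [2] that is not immediate is (A3). The average appearing there is at least $\max\{(n\varepsilon)^{-1},(\varepsilon+C\rho^2)^{-1}\}\ge c\varepsilon^{-c}$, so (A3) holds uniformly in $N$.

Two consequences of (2.3) are
$$\#\{a:|d_a-e|\le t\}\prec1+nt^{3/2},\qquad(e-d_1)_+\prec n^{-2/3}.\tag{2.4}$$
The first follows by taking $z=e+i\max(t,n^{-2/3})$. For the second, let $t=n^{-2/3+\varepsilon}$. W.o.p., $|\operatorname{Im}\operatorname{Tr}G|\asymp n\sqrt t$ at both $e-t+in^{-2/3}$ and $e+it$. If $d_1<e-2t$, the ratio of the first quantity to the second would be $O(n^{-\varepsilon})$.

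If $|\phi_{mj}|\le C\rho$ and $|\phi_{m,j+1}-\phi_{mj}|\le C\rho/n$, summation by parts in $j$ gives
$$\|\phi\odot A\|\le C\rho\|A\|\quad\text{for every }A.\tag{2.5}$$
Comparing $X$ with its flat version, all the $d_a^2$ therefore lie within $o(1)$ of $[\lambda_-,\lambda_+]$ w.o.p.

### 2.3 Concentration of the singular vectors

Since $n>M$, the group $SU(M)\times SU(n)$ acts transitively on the matrices with given singular values $d$. We may thus write $X=U[\mathrm{diag}(d),0]V^*$ where, given $d$, the pair $(U,V)$ has density proportional to $e^{-\mathcal V}$ with respect to Haar measure. Here
$$\mathcal V=n\sum_{m,j}\phi_{mj}|X_{mj}|^2,\qquad\phi_{mj}=(n\Pi_{mj})^{-1}-1 .$$

**Lemma 2.2.** *Let $\Phi$ be a smooth function of $(U,V)$, possibly depending on $d$. Suppose that its gradient on the group has polynomially bounded moments and satisfies $|\nabla\Phi|\prec\gamma$, with $\gamma\ge N^{-C}$ deterministic. Then $\Phi-\mathbb E[\Phi\,|\,d]\prec\gamma n^{-1/2}$.*

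*Proof.* We may assume $d_1\le3$. Along a unit speed geodesic $(Ue^{tA},Ve^{tA'})$ of the Frobenius metric, $\|\dot X\|_F\le C$ and $\|\ddot X\|_1\le C$. Hence, by (2.5),
$$|\ddot{\mathcal V}|\le2n\max|\phi_{mj}|\,\|\dot X\|_F^2+2n\|\ddot X\|_1\|\phi\odot X\|\le Cn\rho .$$
The Ricci curvature of the group is at least $M/2$, and $\rho\to0$. By the Bakry–Émery criterion [3], the conditional law satisfies a logarithmic Sobolev inequality with constant $C/n$. By [1], this gives
$$\|\Phi-\mathbb E[\Phi\,|\,d]\|_{L^q}\le C\sqrt{q/n}\,\|\nabla\Phi\|_{L^q}\qquad(q\ge2)$$
conditionally on $d$. Markov's inequality concludes. ∎

Suppose that $\Phi$ is a polynomial in $X$, a few singular vectors and their conjugates. Then $|\nabla\Phi|$ is at most $C(1+d_1)$ times its Euclidean gradient in these variables, regarded as free.

We also use a *phase symmetry*. Multiplying $(u_a,v_a)$ by $e^{i\varphi}$, and another pair by $e^{-i\varphi}$, changes neither $X$ nor the conditional law. Hence $\mathbb E[u_a(m)\,|\,d]=0$, and
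$$u_a(m)\prec n^{-1/2}.\tag{2.6}$$
For $a\ne b$ we have $\mathbb E[G_{ab}\,|\,d]=0$, because the law of $X$ is unchanged when a row or a column is multiplied by a phase. Since $G$ is a conjugate of a fixed matrix by $\mathrm{diag}(U,V)$,
$$|\nabla G_{ab}|^2\le C(\|G^*\mathbf e_a\|^2+\|G\mathbf e_b\|^2)=C\,\frac{|\operatorname{Im}G_{aa}|+|\operatorname{Im}G_{bb}|}{\operatorname{Im}z}.\tag{2.7}$$

### 2.4 Smooth counting functions

Throughout, $\delta>0$ is a sufficiently small constant, and
$$\eta=n^{-2/3-3\delta},\qquad\eta'=n^{-2/3-\delta}.$$
The function $\vartheta(t)=\frac12+\frac1\pi(2\arctan t-\arctan\frac t2)$ increases from $0$ to $1$, and $\vartheta(-t)\asymp t^{-3}$ for $t\ge1$. For Hermitian $A$ put
$$\mathcal X(A;\omega,\eta)=\operatorname{Tr}\vartheta\Big(\frac{A-\omega}\eta\Big)=\frac1\pi\operatorname{Im}\big[2\operatorname{Tr}\log(\omega+i\eta-A)-\operatorname{Tr}\log(\omega+2i\eta-A)\big].\tag{2.8}$$
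Then
$$\lambda_1(A)\ge\omega\Rightarrow\mathcal X(A;\omega,\eta)\ge\tfrac12,\qquad\lambda_1(A)\le\omega-\eta'\Rightarrow\mathcal X(A;\omega,\eta)\le Cn^{-6\delta}\mathcal X(A;\omega,\eta').\tag{2.9}$$

As in [9], maxima are smoothed as follows. For $p\le N^C$ variables $w_i$, let $\mathsf F(w)$ be a fixed smooth step function of $\gamma^{-1}\log\sum_ie^{\gamma w_i}$, with $\gamma=10\log(2p)$. We choose it with values in $[0,1]$, equal to $1$ if $\max w_i\le1/10$ and to $0$ if $\max w_i\ge1/3$. Let $|D^r\mathsf F|$ be the sum of the moduli of all partial derivatives of order $r$. Then $|D^r\mathsf F|\le C_r\log^rN$.

### 2.5 The upper tail of the Laguerre ensemble

For the flat profile, let $y_a=(d_a^2-\lambda_+)/\sigma_N$ and $\mathcal N(y)=\#\{a:y_a>y\}$. Let $R_1,R_2$ be the first two correlation functions of the $y_a$. The variable $y_1$ converges to the GUE Tracy–Widom law [14, 15].

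**Lemma 2.3.** *If $y\to\infty$ and $y\le\log n$, then*
$$\mathbb P[y_1>y]\sim\mathbb E\mathcal N(y)\sim\frac{e^{-4y^{3/2}/3}}{16\pi y^{3/2}}.$$
*If $y,y'\in[y_0,\log n]$ and $y_0\ge2$, then $R_2(y,y')\le Ce^{-cy_0^{3/2}}(y-y')^2R_1(y)$.*

*Proof.* See Appendix A.2. ∎

The mean counting function differs from its Marchenko–Pastur value by $O(1)$, uniformly on the line [13]. Moreover, $\mathcal N(y)$ is distributed as a sum of independent Bernoulli variables [3]. Chernoff's bound therefore gives, w.o.p.,
$$\mathcal N(-t)\le C(t^{3/2}+\log^{4/3}n)\quad\text{for all }t\ge0.\tag{2.10}$$

## 3 Elimination of the variance profile

Fix $\nu_0$ and let $\nu_j=\nu_0+j/N$. Let $\xi_{mj}$, for $j\in\mathbb Z/N\mathbb Z$, be i.i.d. $\mathcal N_{\mathbb C}(0,1)$. On the window $J_k=\{k-B/2,\dots,k+B/2\}$, consider the admissible profiles
$$\Pi^k_{mj}(t)=s_m(\nu_j)^t\Big/\sum_{j'\in J_k}s_m(\nu_{j'})^t,\qquad0\le t\le1 .$$
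Let $X_k(t)$, $H_k(t)$ and $e_k(t)$ be the associated objects, and put $\chi_k(t)=(\|X_k(t)\|^2-e_k(t)^2)/\sigma_N$. The profile is flat at $t=0$ and equals $\Pi(\nu_k)$ at $t=1$.

**Proposition 3.1.** *We have $\chi_k(t)\prec1$. For any nonempty set $\mathcal K$ of indices, $\max_{\mathcal K}\chi_k(1)\approx\max_{\mathcal K}\chi_k(0)$.*

The proposition follows from the next lemma, which is proved in Steps 1–3.

**Lemma 3.2.** *Let $|\omega|\le n^{-2/3+\delta}$ and $\mathcal X_k=\mathcal X(H_k(t);e_k(t)+\omega,\eta)$. Let $F$ be a real smooth function of $(\mathcal X_k)_{k\in\mathcal K}$ whose derivatives of order at most three are bounded by a power of $N$ on $[0,2n]^{\mathcal K}$. Then*
$$\Big|\frac d{dt}\mathbb EF\Big|\le C\rho n^{12\delta}\sum_{r=1}^3\mathbb E|D^rF|+N^{-1}.$$

### 3.1 Step 1: Integration by parts

Put $\Psi=n^{-1/3+4\delta}$. Let $z$ be one of the two spectral parameters of $\mathcal X_k$ in (2.8), and drop the index $k$. By (2.3), (2.7) and Lemma 2.2, w.o.p.
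$$|\Delta_a|\le\Psi\ \text{ for }\Delta_a:=G_{aa}-x_a,\qquad|G_{ab}|\le\Psi\ \text{ for }a\ne b.\tag{3.1}$$
Also $|z-e|\le\Psi^2$ and $n^{-1}\le\Psi^3$. Write $\xi_{jm}=\bar\xi_{mj}$ and $\partial_{ab}=\partial/\partial\xi_{ab}$. Then
$$\mathbb E[\xi_{ab}\Phi]=\mathbb E[\partial_{ba}\Phi],\qquad\partial_{ij}G_{ab}=\sqrt{\Pi_{ij}}\,G_{ai}G_{jb},\qquad\partial_{ba}\operatorname{Tr}\log(z-H)=\sqrt{\Pi_{ab}}\,G_{ab}.$$
For a partial derivative $\mathcal F$ of $F$, put $[\mathcal F]=\mathbb E|\mathcal F|+\mathbb E|D\mathcal F|+N^{-5}$. The last term absorbs the event where (3.1) fails.

We have $\dot\Pi_{mj}/\Pi_{mj}=O(\rho)$, so $\dot x=O(\rho)$ by Lemma 2.1 and Cauchy's estimates. Define
$$\psi=\frac{\dot x+\gamma_0f}x,\qquad w_{ab}=\frac{\dot\Pi_{ab}}{2\Pi_{ab}}+\psi_a\quad(\Pi_{ab}\neq0),$$
where the real number $\gamma_0$ is chosen so that
$$\sum_{a,b}w_{ab}\Pi_{ab}f_af_b=0.\tag{3.2}$$
The coefficient of $\gamma_0$ in (3.2) is $\sum_af_a^3x_a^{-3}\asymp n$. Hence $\gamma_0$, $\psi$ and $w$ are all $O(\rho)$.

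Adding the identities $\psi_a(zG_{aa}-1-\sum_bH_{ab}G_{ba})=0$ to the derivative of the logarithm, we get
$$\frac d{dt}\operatorname{Tr}\log(z-H)=\sum_a\big[(\dot e+z\psi_a)G_{aa}-\psi_a\big]-\sum_{a,b}w_{ab}H_{ab}G_{ba}.$$
Multiply by $\mathcal F=\partial F/\partial\mathcal X_k$, take expectations and integrate by parts. This replaces $\mathcal FH_{ab}G_{ba}$ by $\mathcal F\,\Pi_{ab}G_{aa}G_{bb}+\sqrt{\Pi_{ab}}\,G_{ba}\partial_{ba}\mathcal F$. Now substitute $G_{aa}=x_a+\Delta_a$. By (2.2), the vector of coefficients of the terms linear in $\Delta$ is
$$(z-e)\psi+\dot e-\dot\Pi x+\mathcal L(\psi x)=(z-e)\psi .$$
The linear terms thus contribute $O(\rho n\Psi^3[\mathcal F])$.

The constant term is $(q_0+q_1z)\mathbb E\mathcal F$ with $q_0,q_1$ real and independent of $z$. It vanishes in the combination (2.8). There remain
$$\sum_{a,b}w_{ab}\Pi_{ab}\,\mathbb E[\mathcal F\Delta_a\Delta_b]\qquad\text{and}\qquad\sum_{a,b}w_{ab}\sqrt{\Pi_{ab}}\,\mathbb E[G_{ba}\partial_{ba}\mathcal F].$$

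### 3.2 Step 2: Equations for the remaining terms

Let primes refer to a window $l$ that meets $J_k$, and put $s=|J_k\setminus J_l|/n$. Let $\mathsf I$ consist of the rows and the common columns, and set $\hat\Pi_{ab}=(\Pi_{ab}\Pi'_{ab})^{1/2}$ on $\mathsf I$.

By the chain rule, the second remaining term is a sum over $l$ of four terms, with bounded coefficients, of the form
$$\sum_{a,b\in\mathsf I}w_{ab}\hat\Pi_{ab}T_{ab},\qquad T_{ab}=\mathbb E[\mathcal FG_{ba}G'_{ab}].\tag{3.3}$$
Here $\mathcal F$ now denotes $\partial^2F/\partial\mathcal X_k\partial\mathcal X_l$, and $G'=(z'-H_l)^{-1}$, with $z'$ a spectral parameter of $\mathcal X_l$ or its conjugate. The first remaining term also has the form (3.3), with $l=k$ and $T_{ab}=\mathbb E[\mathcal F\Delta_a\Delta_b]$.

Put $K=\mathrm{diag}(xx')\hat\Pi$ and $\varrho=\Psi^3[\mathcal F]$. In both cases, for $a\ne b$ in $\mathsf I$,
$$T_{ab}=\sum_{i\ne b}K_{ai}T_{ib}+O(\varrho),\qquad T_{ab}=\sum_{i\ne a}K_{bi}T_{ai}+O(\varrho).\tag{3.4}$$

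To see this for $T_{ab}=\mathbb E[\mathcal FG_{ba}G'_{ab}]$, integrate by parts in $z'G'_{ab}=\sum_iH'_{ai}G'_{ib}$. This gives
$$z'T_{ab}=\sum_i\mathbb E\Big[\Pi'_{ai}\mathcal FG_{ba}G'_{ii}G'_{ab}+\hat\Pi_{ai}\mathcal FG_{bi}G_{aa}G'_{ib}+\sqrt{\Pi'_{ai}}\,(\partial_{ia}\mathcal F)G_{ba}G'_{ib}\Big],$$
where the middle term is absent for $i\notin\mathsf I$. W.o.p., $|\partial_{ia}\mathcal F|\le Cn^{-1/2}\Psi|D\mathcal F|$, so the last terms sum to $O(\varrho)$. The middle term with $i=b$ is also $O(\varrho)$. Replacing $G'_{ii}$ and $G_{aa}$ by $x_i'$ and $x_a$ costs $O(\varrho)$. Since $z'-\Pi'x'=1/x'+O(\Psi^2)$, the first equation follows. The second follows in the same way from $zG_{ba}=\sum_iH_{bi}G_{ia}$.

For $T_{ab}=\mathbb E[\mathcal F\Delta_a\Delta_b]$, we use
$$\mathbb E\Big[\mathcal F\Delta_b\Big(zG_{aa}-1-G_{aa}\sum_i\Pi_{ai}G_{ii}\Big)\Big]=\sum_i\sqrt{\Pi_{ai}}\,\mathbb E[G_{ia}\partial_{ia}(\mathcal F\Delta_b)]=O(\varrho).$$
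The inner parenthesis equals $\Delta_a/x_a-x_a(\Pi\Delta)_a+O(\Psi^2)$. This gives the first equation, and the second holds by symmetry.

### 3.3 Step 3: Solution of the equations

On $\mathsf I$ we have $\Pi'_{ab}=\Pi_{ab}(1+O(s))$ and $x'=x+O(s)$. Indeed, as $M\times n$ arrays, $n\Pi^k$ and $n\Pi^l$ differ by $O(s)$. By Lemma 2.1, so do $e$ and $e'$, and the row coordinates of $x$ and $x'$. For a common column $j$, use $1/x_j=e-\sum_m\Pi_{mj}x_m$.

We claim that if $\|v-Kv\|_\infty\le C\varrho$, then
$$s\|v\|_\infty\le C\varrho\qquad\text{and}\qquad v=\gamma f+O(\varrho)\ \text{ on }\mathsf I\text{ for some scalar }\gamma.\tag{3.5}$$

Let $g=\sqrt{ff'}$. Since $f=x^2\Pi f$ and $f'=x'^2\Pi'f'$, the Cauchy–Schwarz inequality gives $Kg\le g$. On rows it gives $Kg\le(1-cs)g$, because $sn$ terms are missing from each sum. As $K$ only connects rows with columns, $K^2g\le(1-cs)g$. This proves the first part of (3.5).

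Extend $v$ to $j\in J_k\setminus J_l$ by $v_j=x_j^2\sum_m\Pi_{mj}v_m$. Then $\|\mathcal Lv\|_\infty\le C(\varrho+s\|v\|_\infty)\le C\varrho$, and (2.1) gives the second part.

Apply (3.5) to each row and each column of $T$. In each application, define the diagonal entry so that its own equation holds exactly; this entry is $O(\Psi^2[\mathcal F])$ and changes the other equations by $O(\varrho)$. Up to $O(\varrho)$, the ratio $T_{ab}/(f_af_b)$ is then both a function of $a$ alone and a function of $b$ alone. Hence
$$T_{ab}=\gamma f_af_b+O(\varrho)\quad(a\neq b),\qquad s|\gamma|\le C\varrho.$$
By (3.2), $\sum_{a,b\in\mathsf I}w_{ab}\hat\Pi_{ab}f_af_b=O(\rho ns)$. Therefore (3.3) is
$$O(\rho ns|\gamma|+\rho n\varrho)=O(\rho n^{12\delta}[\mathcal F]).$$
Summing over $k$ and $l$ proves Lemma 3.2. ∎

### 3.4 Step 4: Proof of Proposition 3.1

Take a single window, $\omega=n^{-2/3+\delta}$ and $F=(1+n^{2\delta}\mathcal X_k^2)^q$. At $t=0$, Lemma 2.3 and (2.4) give $\mathcal X_k\prec n\eta^3\omega^{-3/2}\le n^{-9\delta}$, so $\mathbb EF\le2$. We have $|D^rF|\le C_qn^{3\delta}F$ for $r\le3$, and $\rho n^{15\delta}\le1$. By Lemma 3.2 and Gronwall's lemma, $\mathbb EF\le C_q$ on $[0,1]$. Hence
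$$\mathbb P[\|X_k(t)\|>e_k(t)+\omega]\le C_qn^{-2q\delta}.$$
Since $q$ is arbitrary and $\delta$ is arbitrarily small, this and (2.4) give $\chi_k(t)\prec1$.

Now take $F=\mathsf F$ and $\omega=\sigma_Ny/(2\sqrt{\lambda_+})$, with $|y|\le C\log n$. By Lemma 3.2, $\mathbb E\mathsf F$ varies by $o(1)$ on $[0,1]$. By (2.4) and the first part, $\mathcal X(H_k;e_k+\omega,\eta')\prec1$. So (2.9) gives
$$\mathbb P\big[\max_{\mathcal K}(\|X_k\|-e_k)\le\omega-\eta'\big]-o(1)\le\mathbb E\mathsf F\le\mathbb P\big[\max_{\mathcal K}(\|X_k\|-e_k)\le\omega\big].$$
Finally, $\chi_k-2\sqrt{\lambda_+}(\|X_k\|-e_k)/\sigma_N\prec\rho+n^{-2/3}$. ∎

## 4 Stochastic representation of $\lambda_1(\hat C(\nu))$ for Gaussian series

In this section the innovations are Gaussian.

**Proposition 4.1.** *The matrices $X_k(1)$ of Section 3, with $\nu_0=0$, can be coupled with the data so that, w.o.p.,*
$$\big|\lambda_1(\hat C(\nu))-\|X_k(1)\|^2\big|\le Cn^{-0.68}\quad\text{whenever }\nu,\ k/N\in\mathcal I\text{ and }|\nu-k/N|\le1/N .$$

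### 4.1 Step 1: The coupling

In the complex case, put $\tilde\epsilon=\epsilon$ and let $g^0$ be the identity filter. In the real case, start from independent circular Gaussian white noises $\tilde\epsilon_{m,t}=\int_{-1/2}^{1/2}e^{2i\pi t\mu}dZ_m(\mu)$, and realise the innovations as $\epsilon_{m,t}=2\operatorname{Re}\int_0^{1/2}e^{2i\pi t\mu}dZ_m(\mu)$. Let $g^0$ be a filter whose transfer function is smooth, supported in $(0,1/2)$ and equal to $1$ near $\mathcal I$. In both cases $g^0*y_m=g^0*h_m*\tilde\epsilon_m$.

Fix $\nu\in\mathcal I$. For a sequence $w$, let $w^\nu$ agree with $w$ on $\{1,\dots,N\}$ and satisfy $w^\nu_{t+N}=e^{2i\pi N\nu}w^\nu_t$. If a filter $g$ has transfer function $\hat g$, then $\xi_{g*w^\nu}=\hat g\,\xi_w$ at the frequencies $\nu+b/N$. Suppose that $|g_u|\le C(1+|u|)^{-3}$ and that $w$ has bounded variances. Then, for $1\le t\le N$, the standard deviation of $(g*w^\nu-g*w)_t$ is at most $C\min(t,N+1-t)^{-2}$.

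We apply this to the pairs $(g^0,y_m)$ and $(g^0*h_m,\tilde\epsilon_m)$. Let $Y$ be the $M\times N$ data matrix, and put
$$F_{tb}=N^{-1/2}e^{-2i\pi(t-1)(\nu+b/N)},\qquad D=\mathrm{diag}\Big(\sum_bs_m(\nu+b/N)\Big).$$
We obtain
$$D^{-1/2}YF=X+D^{-1/2}\mathcal RF,\qquad X_{mb}=D_m^{-1/2}(\hat h_m\xi_{\tilde\epsilon_m})(\nu+b/N),\tag{4.1}$$
where $\mathcal R_{mt}$ has standard deviation at most $C\min(t,N+1-t)^{-2}$. The matrix $X$ has independent circular Gaussian entries with profile $\Pi(\nu)$. For $\nu=k/N$, these matrices have jointly the law of the $X_k(1)$.

**Lemma 4.2.** *The projection $P(\nu)=FF^*$ satisfies $\|\partial_\nu P\|_1\le CN\log N$.*

*Proof.* See Appendix A.3. ∎

Let $|\nu'-\nu|\le n^{-0.01}/N$, and put
$$W=XX^*,\qquad W'=D^{-1/2}YP(\nu')Y^*D^{-1/2},\qquad D'=\mathrm{dg}(W').$$
Then $\hat C(\nu')=D'^{-1/2}W'D'^{-1/2}$.

Call a random vector $\zeta\in\mathbb C^M$ *adapted* if each $\zeta_m$ is a real-linear functional of $\tilde\epsilon_m$ with variance at most $C/n$. Diagonalise $P(\nu')-P(\nu)$, expand $\mathcal R$ in its columns, and note that $\|F^*\mathbf e_t\|=\sqrt\rho$. This gives
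$$W'-W=\sum_i\alpha_i\zeta_i\tilde\zeta_i^*,\qquad\sum_i|\alpha_i|\le C\big(N|\nu-\nu'|\log N+\sqrt\rho\big),\tag{4.2}$$
with at most $3N$ deterministic coefficients $\alpha_i$ and adapted vectors $\zeta_i,\tilde\zeta_i$.

### 4.2 Step 2: Matrix elements in the eigenbasis of $W$

**Lemma 4.3.** *Let $\zeta$ be adapted, $\Theta=\mathrm{dg}(W)-I$ and $\gamma_{ab}=u_a^*\Theta u_b$. Then*
$$u_a^*\zeta\prec n^{-1/2},\qquad\gamma_{ab}\prec n^{-1}\ \ (a\ne b),\qquad\gamma_{aa}\prec n^{-0.7}+n^{-1/2}(d_1-d_a).$$

*Proof.* By Gaussian regression, $\zeta_m$ is a real-linear form of bounded norm in row $m$ of $X$, plus a term independent of $X$. Given $X$, the independent terms contribute to $u_a^*\zeta$ a Gaussian variable of variance $O(1/n)$. The contribution of the linear forms has gradient $\prec1$, and conditional mean zero by phase symmetry. Lemma 2.2 gives the first bound.

The $\Theta_{mm}$ are independent, centred and $\prec n^{-1/2}$. With (2.6), the gradient of $\gamma_{ab}=\sum_m\overline{u_a(m)}u_b(m)\Theta_{mm}$ is therefore $\prec n^{-1/2}$. Hence $\gamma_{ab}-\mathbb E[\gamma_{ab}\,|\,d]\prec n^{-1}$. For $a\ne b$ the conditional mean vanishes, which is the second bound.

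To compare diagonal elements, let $\mathcal D$ generate the simultaneous rotation of $(u_a,u_b)$ and $(v_a,v_b)$, with $\mathcal Du_a=u_b$ and $\mathcal Du_b=-u_a$. Invariance of Haar measure gives
$$\mathbb E[\mathcal D\gamma_{ab}\,|\,d]=\mathbb E[\gamma_{ab}\,\mathcal D\mathcal V\,|\,d].$$
Here
$$\mathcal D\gamma_{ab}=\gamma_{bb}-\gamma_{aa}+(d_a^2-d_b^2)\,u_a^*\mathrm{dg}(u_bu_a^*+u_au_b^*)u_b,$$
$$\mathcal D\mathcal V=2n(d_a-d_b)\operatorname{Re}\big[u_a^*(\phi\odot X)v_b+u_b^*(\phi\odot X)v_a\big].$$
The last term of the first line is $\prec n^{-1}$ by (2.6). The bracket in the second line is $\prec n^{-1/2}$, by (2.5), phase symmetry and Lemma 2.2. Consequently
$$\gamma_{aa}-\gamma_{bb}\prec n^{-1}+n^{-1/2}|d_a-d_b|.\tag{4.3}$$

It remains to bound $\gamma_{11}$. Take $z=e+in^{-2/5}$ and $Q_a=-\frac12\operatorname{Im}[(z-d_a)^{-1}+(z+d_a)^{-1}]>0$. By (2.3), $G_{mm}-x_m(z)\prec n^{-2/5}$. By independence, $\sum_m\Theta_{mm}\operatorname{Im}x_m(z)\prec1$. Hence
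$$\sum_aQ_a\gamma_{aa}=-\sum_m\Theta_{mm}\operatorname{Im}G_{mm}\prec n^{1/10}.$$
Moreover, $\sum_aQ_a\asymp n^{4/5}$ w.o.p. By (2.4) and Proposition 3.1,
$$\sum_aQ_a(d_1-d_a)\prec n^{-2/5}\sum_a|z-d_a|^{-1}\prec n^{3/5}.$$
With (4.3), these bounds give $\gamma_{11}\prec n^{-0.7}$, and then the third bound. ∎

### 4.3 Step 3: Proof of Proposition 4.1

Let $\kappa=n^{-0.69}$ and $A=d_1^2+\kappa-W$, with eigenvalues $A_a\ge\kappa$. By (2.4) and Proposition 3.1,
$$\#\{a:A_a\le t\}\prec1+nt^{3/2},\qquad\frac1n\sum_aA_a^{-1}\prec1,\qquad\frac1n\sum_{A_a\le n^{-1/3}}A_a^{-1}\prec n^{-1/6}.\tag{4.4}$$
We claim that
$$\|A^{-1/2}(W'-W)A^{-1/2}\|+\|A^{-1/2}(D'-I)A^{-1/2}\|\prec n^{-0.01}+\sqrt\rho.\tag{4.5}$$

Lemma 4.3 and (4.4) give $\|A^{-1/2}\zeta\|\prec1$ for adapted $\zeta$. With (4.2), this settles the first norm.

By (4.2) again, $\|D'-I-\Theta\|\prec n^{-1}$, so it remains to consider the matrix $(\gamma_{ab}/\sqrt{A_aA_b})$. We split it into three parts.

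- Its diagonal is $\prec n^{-0.01}$ by Lemma 4.3.
- Its off-diagonal part on the indices with $A_a,A_b>n^{-1/3}$ has norm at most $2n^{1/3}\|\Theta\|\prec n^{-1/6}$.
- The remaining off-diagonal entries have squared Frobenius norm $\prec n^{-1/6}$, by Lemma 4.3 and (4.4).

This proves (4.5).

It follows that, w.o.p. and uniformly for bounded real $z$,
$$z-W-o(1)A\le zD'-W'\le z-W+o(1)A .$$
The number of eigenvalues of $\hat C(\nu')$ above $z$ is the number of negative eigenvalues of $zD'-W'$. Taking $z=d_1^2\pm\kappa$, and then $z=d_1^2-t$, we obtain
$$|\lambda_1(\hat C(\nu'))-d_1^2|\le\kappa\ \text{ w.o.p.},\qquad\#\{a:\lambda_a(\hat C(\nu'))>d_1^2-t\}\prec1+nt^{3/2}.\tag{4.6}$$
In particular, $|\lambda_1(\hat C(\nu'))-\lambda_1(\hat C(\nu))|\le2\kappa$ w.o.p. Chaining $\lceil n^{0.01}\rceil$ such steps proves the bound of the proposition on any net of polynomial size.

W.o.p., $\|Y\|\le N^2$ and $D'\ge1/2$ on the net. If the net is fine enough, $\hat C$ is then $N^C$-Lipschitz, with $C$ independent of the net, and the bound extends to all $\nu$. ∎

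We also record that $\|\hat C(\nu)-W\|\prec\sqrt\rho+n^{-1/2}$, by (4.2). Hence $\lambda_M(\hat C(\nu))\ge\lambda_--o(1)$ w.o.p.

## 5 Extension to non-Gaussian innovations

**Proposition 5.1.** *Let $\mathcal J$ be $\mathcal I$ or $\{\nu_N\}$, and put $\bar\chi=\sup_{\nu\in\mathcal J}(\lambda_1(\hat C(\nu))-E_N(\nu))/\sigma_N$. Let $\bar\chi^G$ be the same variable for Gaussian innovations. Then $\bar\chi\approx\bar\chi^G$. Moreover, $\inf_{\mathcal J}\lambda_M(\hat C(\nu))\ge\lambda_--c_N-o(1)$ with probability tending to one.*

### 5.1 Step 1: A family closed under differentiation

Let $\nu$ range over a net of $\mathcal J$ with mesh $N^{-C_0}$, where $C_0$ is large. Put $\omega_\nu=E_N(\nu)+\sigma_Ny$, with $|y|\le C\log n$, and
$$\mathcal X_\nu=\mathcal X(\hat C(\nu);\omega_\nu,\eta),\qquad\mathcal X'_\nu=\mathcal X(\hat C(\nu);\omega_\nu,\eta'),\qquad\mathcal X^-_\nu=\mathcal X(-\hat C(\nu);c_N-\lambda_-,\eta).$$
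Define $W'$ and $D'$ as in Section 4, with $\nu'=\nu$, and let $R(z)=(zD'-W')^{-1}$. Since $\det D'>0$, formula (2.8) expresses the differentials of these three variables through $\operatorname{Im}\operatorname{Tr}[R(z)\,d(zD'-W')]$, for six values of $z$.

Let $q_t=\rho^{-1/2}F^*\mathbf e_t$, which is a unit vector, and $\zeta_t=D^{-1/2}YFq_t$. Let $\mathcal Q$ be the family, of polynomial size, formed by all the quantities
$$v^*R(z)v',\qquad\mathbf e_m^*\zeta_t,\qquad\mathcal X'_\nu,\qquad\text{where }v,v'\in\{\mathbf e_1,\dots,\mathbf e_M,\zeta_1,\dots,\zeta_N\}.$$
Moving $Y_{mt}$ in the direction $\gamma\in\{1,i\}$ produces the derivatives
$$\partial W'=\sqrt{\rho/D_m}\,(\gamma\mathbf e_m\zeta_t^*+\bar\gamma\zeta_t\mathbf e_m^*),\qquad\partial D'=(\partial W')_{mm}\mathbf e_m\mathbf e_m^*,\qquad\partial\zeta_{t'}=\sqrt{\rho/D_m}\,\gamma\,(q_t^*q_{t'})\,\mathbf e_m .$$
Here $\rho/D_m\le C/N$. Hence every derivative of order $r\ge1$ of a member of $\mathcal Q$, of $\mathcal X_\nu$ or of $\mathcal X^-_\nu$ equals $N^{-r/2}$ times a polynomial in the members of $\mathcal Q$ and their conjugates. Its degree, coefficients and number of terms are bounded in terms of $r$.

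Define two functions of $Y$:
$$\Phi_0=\mathsf F\big((n^{-8\delta}|Q|^2)_{Q\in\mathcal Q},(\mathcal X_\nu^-)_\nu\big),\qquad\Phi_1=\Phi_0\cdot\mathsf F\big((\mathcal X_\nu)_\nu\big).$$
On their supports, $|Q|\le n^{4\delta}$ for all $Q\in\mathcal Q$. Since $D'_{mm}|R_{mm}|=|((z-\hat C)^{-1})_{mm}|\ge\eta/(2M)^2$, we also have $D'\ge N^{-4}$ there. So $\Phi_0$ and $\Phi_1$, extended by zero, are smooth. Their derivatives of order $r\le6$ are bounded *deterministically* by $n^{C_1\delta}N^{-r/2}$, where $C_1$ is an absolute constant.

For Gaussian innovations, $\Phi_0=1$ w.o.p. To see this, first let $\operatorname{Re}z=\omega_\nu$. Then $A_a/|z-d_a^2|\prec n^{3\delta}$, and (4.5) gives $\|A^{1/2}R(z)A^{1/2}\|\prec n^{3\delta}$. The vectors $\zeta_t$ are adapted. With (2.6) and (4.4), this gives $\|A^{-1/2}v\|\prec1$ for each $v$ above, so $v^*Rv'\prec n^{3\delta}$.

Next, $\mathbf e_m^*\zeta_t\prec1$, and $\mathcal X'_\nu\prec1$ by (4.6). Finally, the spectrum stays at distance of order one from $\lambda_--c_N$. So $\|R\|\le C$ for the two remaining values of $z$, and $\mathcal X^-_\nu\le CM\eta^3$.

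### 5.2 Step 2: Replacement of the innovations

Let $\Phi$ be $\Phi_0$ or $\Phi_1$, and put $\pi_t=\sum_{t'=1}^N(1+|t-t'|)^{-3}$. Then $\pi_t\le C$ and $\sum_{t\in\mathbb Z}\pi_t\le CN$. A derivative of $\Phi$ with respect to $\epsilon_{m,t_1},\dots,\epsilon_{m,t_r}$ is bounded by $Cn^{C_1\delta}\prod_i(\pi_{t_i}N^{-1/2})$.

Replace the innovations by Gaussian ones, one at a time. The infinite telescoping sum is legitimate, since $\Phi$ is bounded and continuous and the hybrid data converge in $L^2$. At step $(m,t)$, expand $\Phi$ around $\epsilon_{m,t}=0$. The terms of order at most two cancel, and the fourth-order remainder is $O(n^{C_1\delta}\pi_tN^{-2})$.

The third-order terms are bounded multiples of $\mathbb E[\partial^3\Phi|_{\epsilon_{m,t}=0}]$. The function $\Phi$ is unchanged when row $m$ of $Y$ changes sign, because the spectrum of $\hat C$ and all the moduli $|Q|$ are unchanged. So $\partial^3\Phi|_{\epsilon_{m,t}=0}$ is an odd function of the other innovations of row $m$, and its mean vanishes if they are all Gaussian. Making them Gaussian by a second replacement, carried to third order, costs
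$$O\Big(n^{C_1\delta}\pi_tN^{-3}\sum_{t'}\pi_{t'}\Big)=O(n^{C_1\delta}\pi_tN^{-2}).$$
Summing over $m$ and $t$, we find that $\mathbb E\Phi$ changes by $O(\rho n^{C_1\delta})=o(1)$.

In particular, $\mathbb E\Phi_0\to1$ in both models. On $\{\Phi_0>0\}$ we have $\mathcal X'_\nu\le n^{4\delta}$ and $\mathcal X_\nu^-<1/2$. The second inequality gives the bound on $\lambda_M$. By the first and (2.9), in both models,
$$\mathbb P\big[\max_\nu(\lambda_1(\hat C(\nu))-\omega_\nu)\le-\eta'\big]-o(1)\le\mathbb E\Phi_1\le\mathbb P\big[\max_\nu(\lambda_1(\hat C(\nu))-\omega_\nu)\le0\big].$$
With probability tending to one, $D'\ge N^{-4}$ on the net and $\|Y\|\le N^2$. Since $E_N$ is Lipschitz, the net can be replaced by $\mathcal J$ when $C_0$ is large. This proves Proposition 5.1. ∎

## 6 The maximum of the sliding Wishart sequence

Let $g_j=(\xi_{mj})_{m\le M}$ and $W_k=\frac1n\sum_{j\in J_k}g_jg_j^*$, so that $\chi_k(0)=(\lambda_1(W_k)-\lambda_+)/\sigma_N$. Let $\mathcal K=\{k:k/N\in\mathcal I\}$.

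**Theorem 6.1.** *If $\beta=b_N+(w+o(1))/(2\sqrt{b_N})$, then $\mathbb P[\max_{\mathcal K}\chi_k(0)\le\beta]\to\exp(-e^{-w})$.*

Put
$$\theta=2\sqrt\beta,\qquad Z_k=\theta(\chi_k(0)-\beta),\qquad p=\mathbb P[Z_0>0],\qquad L=\ell_N/\theta^2\asymp n^{2/3}/\beta .$$
Lemma 2.3 gives
$$\frac{|\mathcal K|p}L\to e^{-w},\qquad\mathbb P[Z_0>t]\sim pe^{-t}\ \ (t\text{ fixed}),\qquad\mathbb P[Z_0>-t]\le Cpe^{2t}\ \ (t\ge0).\tag{6.1}$$
The last bound is trivial when $t>\beta^{3/2}$.

Let $\mathsf B$ be a standard Brownian motion. Define
$$\mathsf H_\tau(T)=\mathbb E\exp\max_{t\in\tau\mathbb Z\cap[0,T]}(\sqrt2\,\mathsf B_t-t),$$
and let $\mathsf H_0(T)$ be the same quantity with the maximum over all of $[0,T]$. It is classical [23] that $\lim_{\tau\to0}\lim_{T\to\infty}\mathsf H_\tau(T)/T=1$.

**Proposition 6.2.** *Fix $\tau>0$ and $T\in\tau\mathbb N$, and put $K=\lfloor TL\rfloor$ and $k_0=\lfloor\tau L\rfloor$. Then*
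$$\mathbb P\Big[\max_{0\le k\le K}Z_k>0\Big]\sim p\,\mathsf H_0(T),\qquad\mathbb P\Big[\max_{0\le i\le T/\tau}Z_{ik_0}>0\Big]\sim p\,\mathsf H_\tau(T).$$

This is proved in Steps 1–3, where constants may depend on $T$. Let $\mathcal C$ be the $\sigma$-field of the columns common to $J_0,\dots,J_K$. The variable $\mu=\mathbb E[Z_k\,|\,\mathcal C]$ does not depend on $k$. Relabel the other columns $g_1,\dots,g_{2K}$, so that window $k$ contains $g_{k+1},\dots,g_{k+K}$.

### 6.1 Step 1: Conditional concentration

The function $Z_k$ is convex in the columns, and
$$|\nabla_{g_j}Z_k|^2=\frac{4\lambda_1(W_k)\,n|v_j|^2}{\lambda_+L},$$
where the top right singular vector $v$ is uniform on the unit sphere. Let $\Omega$ be the event that, for all $k\le K$, we have $\lambda_1(W_k)\le9$ and $n\sum_{j\in J}|v_j|^2\le C(|J|+\log^2n)$ for every interval $J\subset J_k$. It holds w.o.p.

A convex function $\Phi$ coincides with its $l$-Lipschitz envelope $\inf_{g'}\{\Phi(g')+l|g-g'|\}$ wherever $|\nabla\Phi|\le l$. Condition on the columns in $J_k\cap J_{k'}$, and apply Gaussian concentration to the envelope in the other columns. This gives
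$$\mathbb P\big[|Z_k-Z_{k'}|>t,\ \Omega\,\big|\,\mathcal C\big]\le2\exp\Big(-\frac{ct^2L}{|k-k'|+\log^2n}\Big).\tag{6.2}$$
The same argument applies to $Z_0$ given $\mathcal C$. The conditional mean of its envelope is within $1$ of $\mu$ w.o.p., and we add this event to $\Omega$. Dyadic chaining then yields
$$\mathbb P\Big[\max_{k\le K}|Z_k-\mu|>t,\ \Omega\,\Big|\,\mathcal C\Big]\le Ce^{-ct^2}.\tag{6.3}$$
With (6.1), this implies
$$\mathbb P[\mu>-t]\le2\,\mathbb P[Z_0>-t-C]+2\,\mathbb P[\Omega^c]\le Cpe^{2t}\qquad(t\ge0).\tag{6.4}$$

### 6.2 Step 2: Linearisation near an exceedance

Fix $t_0>0$ and let $\mathcal A=\{\mu>-t_0\}$. Constants may now depend on $t_0$. Let $(\lambda_a,u_a)$ be the eigenpairs of $W_0$, and $(\lambda'_a,u'_a)$ those of $W_0'=W_0-g_1g_1^*/n$. The variable $\mathcal E=|u_1'^*g_1|^2$ is standard exponential and independent of the columns other than $g_1$.

**Lemma 6.3.** *Let $\mathcal Y=(\theta L)^2\|\nabla_{g_1}\nabla_{g_2}Z_0\|_F^2$. Then*
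$$\mathbb E[\mathcal Y1_{\mathcal A}]\le Cp,\qquad\mathbb E\Big[\big|n(\lambda_1-\lambda_1')/\sqrt{\lambda_+}-\mathcal E\big|^2\,1_{\mathcal A}\Big]=o(p).$$

*Proof.* Use the notation of Section 2.5 for $W_0$, and put
$$\Gamma=\sum_{a\ge2}(y_1-y_a)^{-2},\qquad\beta'=\beta-\theta^{-1}\log^{3/4}n.$$
Then $\beta'\sim\beta$ and $\mathbb E\mathcal N(\beta')=pn^{o(1)}$. Let $\mathcal S$ be the event that $\beta'<y_1\le\log n$ and (2.10) holds. By (6.3) and Lemma 2.3, $\mathcal A\setminus\mathcal S$ is negligible.

Split $\mathcal S$ into $\mathcal S_1$, where $y_2\le\beta/2$, and its complement $\mathcal S_2$. Since $\beta^2\asymp\log^{4/3}n$, a dyadic summation of (2.10) shows that, on $\mathcal S$, the points $y_a\le\beta/2$ contribute at most $C$ to $\Gamma$. The points above $\beta/2$ are controlled by the bound on $R_2$ in Lemma 2.3. Therefore
$$\Gamma\le C\ \text{ on }\mathcal S_1,\qquad\mathbb E[(1+\Gamma)1_{\mathcal S_2}]\le C\log^3n\;e^{-c\beta^{3/2}}\,\mathbb E\mathcal N(\beta')\le pn^{-c}.\tag{6.5}$$

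Let $R=\sum_{a\ge2}u_au_a^*/(\lambda_1-\lambda_a)$. Second-order perturbation theory bounds $\|\nabla_{g_1}\nabla_{g_2}\lambda_1\|_F$ by
$$Cn^{-2}\big(|u_1^*g_1||u_1^*g_2|\|R\|_F+|u_1^*g_1|\|Rg_2\|+|u_1^*g_2|\|Rg_1\|+|g_1^*Rg_2|\big).$$
Here $\|R\|_F^2=\Gamma/\sigma_N^2$ and $u_a^*g_j=\sqrt{n\lambda_a}\,\bar V_{ja}$, where $V$ is Haar distributed and independent of the spectrum. Consequently
$$\mathbb E[\mathcal Y^2\,|\,\lambda_1,\dots,\lambda_M]^{1/2}\le C\lambda_1^2\Gamma.\tag{6.6}$$
By (6.5), the contribution of $\mathcal S_2$ to $\mathbb E[\mathcal Y1_{\mathcal A}]$ is $o(p)$. For $\mathcal S_1$, put $\varpi=\min(1,e^{3Z_0})$. By (6.1) and (6.3)–(6.6),
$$\mathbb E[\mathcal Y1_{\mathcal A\cap\mathcal S_1\cap\Omega}]\le\mathbb E[\mathcal Y^2\varpi1_{\mathcal S_1}]^{1/2}\ \mathbb E[\varpi^{-1}1_{\mathcal A\cap\Omega}]^{1/2}\le Cp .$$

To discard negligible events, it suffices that $\mathbb E\mathcal Y^{6/5}\le N^C$. Given $\lambda_2,\dots,\lambda_M$, the gap $s=\lambda_1-\lambda_2$ has a density $s^2h(s)$ with $e^{ns}h(s)$ increasing. Hence $h\le Cn^3$ on $[0,1/n]$, and $\mathbb Es^{-5/2}\le Cn^{5/2}$. With (6.6) and Hölder's inequality, this gives the required moment bound and proves the first assertion.

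For the second assertion, the secular equation reads
$$n(\lambda_1-\lambda'_1)=\frac{\mathcal E}{1-q},\qquad q=\frac1n\sum_{a\ge2}\frac{|u_a'^*g_1|^2}{\lambda_1-\lambda_a'}.$$
Let $z=\lambda_++i\sigma_N$. On $\mathcal S_1$, interlacing gives $\lambda_1-\lambda_a'\ge c|z-\lambda_a'|$ for $a\ge2$, and $|\lambda_1-z|\le2\sigma_N\log n$. Also $\sum_a|z-\lambda'_a|^{-2}\prec n^{4/3}$. On this event, each of the quantities
$$q,\qquad\frac1ng_1^*(z-W_0')^{-1}g_1,\qquad\frac1n\operatorname{Tr}(z-W_0')^{-1},\qquad\frac{\sqrt{c_N}}{1+\sqrt{c_N}}$$
differs from the next by $O_\prec(n^{-1/3})$. The three comparisons use, in turn, the bounds just stated, the Hanson–Wright inequality, and interlacing together with (2.3).

The variable inside the modulus is therefore $\prec n^{-1/3}$ on $\mathcal S_1$. It is always $\prec1$, since $0\le n(\lambda_1-\lambda_1')\le|u_1^*g_1|^2$. We conclude with $\mathbb P[\mathcal S_1]\le pn^{o(1)}$ and (6.5). ∎

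Let $\varphi(g_1)=\mathbb E[Z_0\,|\,\mathcal C,g_1]-\mu$, and let $\mathsf D_j$ be the operator that subtracts the mean over $g_j$. Apply the Gaussian Poincaré inequality in $g_1$ and then in $g_2$:
$$\iota:=\mathbb E[|\mathsf D_1\mathsf D_2Z_0|^2\,|\,\mathcal C]\le C(\theta L)^{-2}\,\mathbb E[\mathcal Y\,|\,\mathcal C].$$
This is legitimate because, as a function of one column, $\lambda_1$ is almost surely smooth outside a set of real codimension two. The Hoeffding decomposition given $\mathcal C$ yields
$$\mathbb E\Big[\Big|Z_k-\mu-\sum_{j=k+1}^{k+K}\varphi(g_j)\Big|^2\,\Big|\,\mathcal C\Big]\le K^2\iota,\qquad\mathbb E\big[|\mathsf D_1Z_0-\varphi(g_1)|^2\,\big|\,\mathcal C\big]\le K\iota .$$
Moreover, $\sqrt L\,\mathsf D_1Z_0=\mathsf D_1[n(\lambda_1-\lambda_1')/\sqrt{\lambda_+}]$.

Since $\theta\to\infty$, Lemma 6.3 and Markov's inequality show that the following statements hold on $\mathcal A$, outside a $\mathcal C$-measurable set of probability $o(p)$.

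- $K^2\iota=o(1)$ and $\mathbb P[\Omega^c\,|\,\mathcal C]=o(1)$.
- $\sqrt L\,\varphi(g_1)-(\mathcal E-1)$ is $o(1)$ in conditional $L^2$.

The central limit theorem applies to the conditionally i.i.d. variables $\varphi(g_j)$, and (6.2) gives tightness. Hence, conditionally on $\mathcal C$ and uniformly on the remaining part of $\mathcal A$,
$$(Z_{\lfloor tL\rfloor}-\mu)_{0\le t\le T}\ \Longrightarrow\ (\mathsf B_{t+T}-\mathsf B_t)_{0\le t\le T}.\tag{6.7}$$

### 6.3 Step 3: Proof of Proposition 6.2

By (6.4), the measures $p^{-1}\mathbb P[\mu\in\cdot]$ are vaguely relatively compact on $(-\infty,+\infty]$. Let $\mathsf m$ be a limit point. By (6.3) and (6.4), the contribution of $\{\mu\le-t_0\}$ to $p^{-1}\mathbb P[\max_kZ_k>t]$ tends to zero as $N\to\infty$ and then $t_0\to\infty$. So (6.7) and (6.1) give
$$\int\mathbb P[\mathsf B_T>t-u]\,\mathsf m(du)=e^{-t}\quad\text{for every }t .$$
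This excludes mass at $+\infty$. After differentiation in $t$, it determines the Laplace transform of $e^{-u^2/2T}\mathsf m(du)$. Hence $\mathsf m(du)=e^{-T/2-u}du$. Using (6.7) once more,
$$p^{-1}\,\mathbb P\Big[\max_{k\le K}Z_k>0\Big]\to\mathbb E\Big[e^{\mathsf B_T-T/2}\exp\max_{t\le T}(\mathsf B_{t+T}-\mathsf B_T-\mathsf B_t)\Big].$$
By the Cameron–Martin formula, the limit is $\mathsf H_0(T)$. The argument for the grid is identical. ∎

### 6.4 Step 4: Pairs of exceedances

Let $\mathcal N_k$ count the eigenvalues of $nW_k$ above $n(\lambda_++\sigma_N\beta)$. Let $p_r$ be the expected number of eigenvalues above this same level for $\Xi\Xi^*$, where $\Xi$ is an $(M+r)\times(n+r)$ standard complex Gaussian matrix.

**Lemma 6.4.** *For $1\le k\le N/2$ and $1\le r\le n$,*
$$\mathbb P[Z_0>0,Z_k>0]\le Cp\,(e^{-rk/2n}+p_r).$$

*Proof.* For $k\ge n$ the two windows are independent, so let $k<n$. Consider the operator $\mathcal T\Phi(W_0)=\mathbb E[\Phi(W_k)\,|\,W_0]$ on symmetric functions of the eigenvalues. It is self-adjoint, because $(W_0,W_k)$ is exchangeable.

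Let $s_\kappa$ be a Schur polynomial, and let $W^c$ be the part of $W_0$ coming from the common columns. Averaging $s_\kappa(W_k)$ over the new columns gives $s_\kappa(W^c)$ plus a symmetric polynomial of lower degree. Given $W_0$, the matrix $W^c$ is distributed as $X_0PX_0^*$, where $X_0X_0^*=W_0$ and $P$ is a uniform projection of rank $n-k$ in $\mathbb C^n$. The classical formula $\int s_\kappa(AVA'V^*)dV=s_\kappa(A)s_\kappa(A')/s_\kappa(I_n)$ and the hook-content formula give
$$\mathcal Ts_\kappa=t_\kappa s_\kappa+\text{terms of lower degree},\qquad t_\kappa=\prod_{(i,j)\in\kappa}\frac{n-k+j-i}{n+j-i}\in[0,1].$$

Let $\phi_0,\phi_1,\dots$ be the orthonormal Laguerre functions of parameter $n-M$. The ratios
$$\Lambda_\kappa=\det[\phi_{\kappa_i+M-i}(n\lambda_j)]\big/\det[\phi_{M-i}(n\lambda_j)]$$
form an orthonormal basis of the symmetric square-integrable functions. Each is a polynomial whose leading part is proportional to $s_\kappa$. Self-adjointness therefore gives $\mathcal T\Lambda_\kappa=t_\kappa\Lambda_\kappa$, and
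$$\mathbb E[\mathcal N_0\mathcal N_k]=\sum_\kappa t_\kappa\,(\mathbb E[\mathcal N_0\Lambda_\kappa])^2 .$$

If $\kappa_1>r$, the first row of $\kappa$ shows that $t_\kappa\le e^{-rk/2n}$. These terms sum to at most $e^{-rk/2n}\mathbb E\mathcal N_0^2\le Cpe^{-rk/2n}$.

For nonempty $\kappa$, the coefficient $\mathbb E[\mathcal N_0\Lambda_\kappa]$ vanishes unless $\{\kappa_i+M-i\}$ is obtained from $\{0,\dots,M-1\}$ by replacing a single $a<M$ with some $b\ge M$. In that case $\kappa_1=b-M+1$, and the coefficient is $\pm\int\phi_a\phi_b$, the integral being taken above the level. By the Cauchy–Schwarz inequality, the terms with $\kappa_1\le r$ sum to at most $p_0^2+p_0(p_r-p_0)\le Cpp_r$. ∎

In the units of Lemma 2.3 for the enlarged matrix, the level is $\beta(1+O(r/n))-O(rn^{-1/3})$. We use two choices of $r$.

- For $k\le L\log^2n$, take $r=\lfloor c\beta n^{1/3}\rfloor$ with $c$ small. The bound becomes $Cp(e^{-ck/L}+n^{-c})$.
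- For larger $k$, take $r=\lfloor n^{1/3}\rfloor$. Then $rk/n\gg\log n$, and the bound becomes $p^2n^{o(1)}$.

Since $np/L=O(\rho)$, it follows that, for fixed $\tau$ and $T$,
$$\sum_{1\le i\le3n/k_0}\min(i,T/\tau+1)\,\mathbb P[Z_0>0,Z_{ik_0}>0]\le p\,(C_\tau+o(1)),\tag{6.8}$$
where $C_\tau$ does not depend on $T$.

### 6.5 Step 5: Proof of Theorem 6.1

Let $1/\tau$ be an integer, and apply Proposition 6.2 with $T=1$. Discarding the last $3n$ indices of $\mathcal K$ changes the probability by $O(np/L)=o(1)$, and removes any overlap around the circle. Restricting to multiples of $k_0$ changes it by at most $e^{-w}(\mathsf H_0(1)-\mathsf H_\tau(1))+o(1)$.

Group the remaining indices into consecutive blocks of $T/\tau+1$ points. The expected number of blocks containing an exceedance tends to
$$\Lambda=e^{-w}\,\frac{\mathsf H_\tau(T)}{T+\tau}.$$
Each block is independent of the family of blocks at distance more than $2n$ from it; call the other blocks its neighbours.

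By the Chen–Stein bound [4], the probability of no exceedance differs from $e^{-\Lambda}$ by at most $o(1)$ plus two sums over neighbouring blocks. The first is the sum of the products of their exceedance probabilities, which is $O(np/L)=o(1)$. The second is the sum of the joint exceedance probabilities of distinct blocks, which is at most $C_\tau'/T+o(1)$ by (6.8). Let $N\to\infty$, then $T\to\infty$, and then $\tau\to0$. ∎

## 7 Completion of the proofs

### 7.1 The limit laws

By Lemma 2.1, $E_N$ is Lipschitz uniformly in $N$. Propositions 5.1, 4.1 and 3.1 therefore give
$$\sup_{\nu\in\mathcal I}\frac{\lambda_1(\hat C(\nu))-E_N(\nu)}{\sigma_N}\approx\max_{k\in\mathcal K}\chi_k(0),\qquad\frac{\lambda_1(\hat C(\nu_N))-E_N(\nu_N)}{\sigma_N}\approx\chi_0(0).$$
Theorem 6.1 and the Tracy–Widom limit for Wishart matrices prove (i) and (ii) for $\lambda_1$.

By Proposition 5.1, with probability tending to one, $1-\lambda_M(\hat C(\nu))\le2\sqrt{c_N}+o(1)$ for all $\nu\in\mathcal I$. On the other hand, $E_N(\nu)-1=2\sqrt{c_N}+c_N+o(1)$. So the smallest eigenvalue does not affect either statistic, and (i) and (ii) hold as stated.

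### 7.2 Estimation of $E_N(\nu)$

For an array $a$ close to the all-ones array, let $\mathsf E(a)=e(\Pi)^2$ with $\Pi_{mb}=a_{mb}/\sum_{b'}a_{mb'}$. By Lemma 2.1, $\mathsf E$ is bounded and analytic on a fixed ball for the supremum norm. By (2.2), $\partial\mathsf E/\partial a_{mb}=O(n^{-2})$ at real points. We have $E_N(\nu)=\mathsf E(a)$ and, w.o.p., $\hat E_N(\nu)=\mathsf E(\hat a)$, where
$$a_{mb}=\frac{s_m(\nu+b/N)}{s_m(\nu)},\qquad\hat a_{mb}=\frac{\hat s_m(\nu+b/N)}{s_m(\nu)}.$$

By Assumption 1.2, the bias of $\hat s_m$ is $O(N^{-3/4})$. Moreover, $\hat s_m(\nu)$ is a quadratic form in $\epsilon_m$ whose matrix has Frobenius norm $O(N^{-3/8})$. When all moments are bounded, Whittle's inequality [27] bounds each $L^q$ norm of the centred form by a multiple of this Frobenius norm.

Expand $\mathsf E$ to first order at $a$. The linear term is a sum of $M$ independent variables, so
$$\hat E_N(\nu)-E_N(\nu)\prec N^{-3/4}+n^{-1/2}N^{-3/8}+\|\hat a-a\|_\infty^2\prec n^{-3/4}.$$
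A net argument makes this bound uniform in $\nu$. It is negligible compared with $\sigma_N/\sqrt{b_N}$, which completes the proof of Theorem 1.1. ∎

### 7.3 Proof of Proposition 1.2

Write $a_{mb}=1+\alpha_m\tau_b+\alpha_m'\tau_b^2+O(\rho^3)$, with $\tau_b=b/N$ and $\alpha_m=s_m'(\nu)/s_m(\nu)$. By (2.2), the differential of $\mathsf E$ vanishes at the all-ones array. So the $O(\rho^3)$ term contributes $O(\rho^4)$.

The function $t\mapsto\mathsf E(1+t\alpha_m\tau_b+t^2\alpha'_m\tau_b^2)$ is bounded and analytic for $|t|\le c/\rho$. It is even, by the symmetry $b\mapsto-b$. It is therefore enough to compute $\ddot e$ at $t=0$ for the profile $\Pi_{mb}=(1+t\alpha_m\tau_b)/n$.

Let $\bar\alpha=\frac1M\sum_m\alpha_m$. From (2.2) and the same symmetry, $\dot e=0$, $\dot x_m=0$ and $\dot x_b=\sqrt{c_N}\,\bar\alpha\tau_b$. Differentiating (2.1) twice and pairing with $f$ gives
$$\ddot e=\frac{2f^T(\dot x^2/x^3+\dot\Pi\dot x)}{\sum_af_a}=(c_N+\sqrt{c_N})\,\bar\alpha^2v_N .$$
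Hence $E_N=\lambda_++\sqrt{\lambda_+}\,\ddot e+O(\rho^4)$, which is the stated expansion. ∎

## Appendix

### A.1 Proof of Lemma 2.1

Let $x^0,f^0,e^0$ be the flat values, which satisfy the two equations in (2.1). Consider the system
$$1/x+\Pi x=z,\qquad\langle f^0,x-x^0\rangle/\langle f^0,f^0\rangle=w$$
in the unknowns $(x,z)$. Its linearisation at the flat point acts as $-(x^0)^{-2}$ on vectors that sum to zero over the rows and over the columns. On block-constant vectors and $z$, it acts as an invertible $3\times3$ matrix. Its inverse is therefore bounded in supremum norm, uniformly in $N$. The analytic implicit function theorem gives a solution $(x,z)(w,\Pi)$ on a neighbourhood of fixed size.

At the flat point,
$$\partial_wx=f^0,\qquad\partial_wz=0,\qquad\partial_w^2z=2\sum_a(f^0_a/x^0_a)^3\Big/\sum_af_a^0>0.$$
So $z(\cdot,\Pi)$ has a unique nearby critical point, which is analytic in $\Pi$. Let $e,x,f$ be the values of $z,x,\partial_wx$ there. The two equations in (2.1) follow. For the inequality, choose $\gamma$ with $\langle f^0,v-\gamma f\rangle=0$, and use that the linearisation remains boundedly invertible.

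Let $\Pi$ be real. By convexity, every positive vector $\tilde x$ satisfies
$$f^T(1/\tilde x+\Pi\tilde x)\ge e\sum_af_a-f^T\mathcal L(\tilde x-x)=e\sum_af_a .$$
Hence $e$ equals (1.1).

Finally, inverting $z(w)$ near its critical point gives a solution of the form $x-Cf\sqrt{z-e}+\dots$, a power series in $\sqrt{z-e}$ with real coefficients and $C\asymp1$. Its imaginary part is negative and comparable to $-\operatorname{Im}\sqrt{z-e}$. By uniqueness, this solution is $x(z)$. ∎

### A.2 Proof of Lemma 2.3

By [15] (see also [20, Section 3.1]), the $y_a$ form a determinantal process with kernel
$$K(y,y')=\frac12\int_0^\infty\big[\phi(y+t)\psi(y'+t)+\psi(y+t)\phi(y'+t)\big]dt,$$
where $\phi$ and $\psi$ converge locally uniformly to $\mathrm{Ai}$. Put $u=n(\lambda_++\sigma_Ny)$ and $k=n-M$. In terms of Laguerre polynomials, $u\phi$ is proportional to $u^{k/2}e^{-u/2}L_M^{k-1}(u)$, and $u\psi$ is proportional to $u^{k/2+1}e^{-u/2}L_{M-1}^{k+1}(u)$.

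By Laguerre's equation, these two functions of $y$ solve $h''=Qh$ with
$$Q(y)=(n\sigma_N)^2\,\frac{(u-n\lambda_+)(u-n\lambda_-)\mp2k}{4u^2}=y+O(n^{-1/3}+n^{-2/3}y^2)\qquad(y\ge0).$$
On $[1,\infty)$ we have $Q\ge1/2$. Since $h$ vanishes at infinity, it is positive, convex and exponentially decreasing there, and so are $\phi$ and $\psi$. Integrating the derivative of the Wronskian of $h$ and $\mathrm{Ai}$ gives
$$\frac d{dy}\log\frac h{\mathrm{Ai}}(y)=-\int_y^\infty(Q(t)-t)\frac{h(t)\mathrm{Ai}(t)}{h(y)\mathrm{Ai}(y)}\,dt=O(n^{-1/3}+n^{-2/3}y^2).$$
Thus $\phi\sim\psi\sim\mathrm{Ai}$ uniformly on $[1,n^{1/10}]$.

The asymptotics of $\mathbb E\mathcal N(y)=\int_y^\infty(t-y)\phi(t)\psi(t)\,dt$ now follow from $\mathrm{Ai}(t)^2\sim e^{-4t^{3/2}/3}/(4\pi\sqrt t)$. Since $R_2(y,y')\le R_1(y)R_1(y')$, we have $\mathbb E\mathcal N(\mathcal N-1)\le(\mathbb E\mathcal N)^2$. Hence $\mathbb P[y_1>y]\sim\mathbb E\mathcal N(y)$.

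Write $K(y,y')=\langle\kappa_y,\kappa_{y'}\rangle$ with $\kappa_y\in\mathbb R^M$. Then
$$R_2(y,y')=\|\kappa_y\wedge\kappa_{y'}\|^2\le R_1(y)\|\kappa_y-\kappa_{y'}\|^2.$$
By convexity, $\|\partial_y\kappa_y\|^2=\int_y^\infty\phi'\psi'\le\phi(y-1)\psi(y)\le Ce^{-cy^{3/2}}$ on $[2,\log n]$. This gives the last assertion. ∎

### A.3 Proof of Lemma 4.2

With $\tau=(t-t')/N\in(-1,1)$,
$$(\partial_\nu P)_{tt'}=-2i\pi e^{-2i\pi(t-t')\nu}\sin(\pi n\tau)\,\frac\tau{\sin\pi\tau}.$$
The factors preceding the fraction act as a combination of two conjugations by diagonal unitary matrices. It is therefore enough to bound the trace norm of the matrix with entries
$$\frac\tau{\sin\pi\tau}=\frac1{\pi(1-\tau)}+\frac1{\pi(1+\tau)}+g(\tau),$$
where $g$ is smooth on $[-1,1]$.

After reversing one index, each of the first two matrices is $N/\pi$ times the Hilbert matrix. The latter is positive definite, with trace at most $1+\log N$. The function $g$ extends to a smooth periodic function, and each of its Fourier modes gives a rank-one matrix of norm $N$. So $g$ contributes $O(N)$. ∎
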